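# On the Approximation Threshold of Minimum-Weight Restricted Cycle Covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** An $L$-cycle cover partitions the vertices of a graph into cycles whose lengths belong to the set $L$. We study $L$-cycle covers of minimum weight for edge weights that satisfy the triangle inequality.

For undirected graphs, we present a factor $2+\varepsilon$ approximation algorithm for every infinite set $L$. The constant $2$ is optimal, since it matches an unconditional lower bound of Manthey. For finite sets $L$, we achieve a ratio of $4-4/\min(L)+\varepsilon$. The ratio previously proved for general $L$ grows linearly with the Frobenius number of $L$.

For directed graphs, we show that no ratio independent of $L$ is possible even for finite sets: for every finite $L$, approximation within a factor of $\Omega(\log\max(L))$ is NP-hard.

## 1 Introduction

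Many algorithms for traveling salesman and vehicle routing problems first cover the vertices with disjoint cycles. The applications often constrain the lengths of these cycles. A tour may have to serve a prescribed number of customers, or short cycles may be expensive to patch together later. This leads to *$L$-cycle covers*, in which only the lengths in a given set $L$ may occur.

Optimal $L$-cycle covers are hard to compute for nearly every $L$ [7, 8]. The natural question is therefore how well they can be approximated, and whether the answer depends on $L$. For maximum weight, Manthey [8] showed that a single constant works for all $L$. For minimum weight, which is the relevant objective in routing, he proved a ratio that depends on $L$ and a lower bound of $2-\varepsilon$, and he asked for a ratio independent of $L$ [9]. We answer this question, and we determine the best constant that works for all infinite $L$.

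### 1.1 Preliminaries

Throughout, $L\subseteq\{2,3,\ldots\}$ is fixed and non-empty. An instance is a complete graph with vertex set $V$, $|V|=n$, and non-negative integer edge weights $w$ that satisfy the triangle inequality. **Min-$L$-UCC** and **Min-$L$-DCC** ask for an $L$-cycle cover of minimum weight in the undirected and the directed case, respectively. An undirected $2$-cycle is an edge taken twice. (The usual undirected problem has $2\notin L$, but our proofs do not need this.)

For $X\subseteq V$, a **cover of $X$** is an $L$-cycle cover of the subgraph induced by $X$. We write $\operatorname{opt}(X)$ for its minimum weight, which is $\infty$ if no cover exists.

Let $\langle L\rangle$ be the set of sums of elements of $L$, and let $g=\gcd(L)$. There is a finite set $L'\subseteq L$ with $\langle L'\rangle=\langle L\rangle$, and there is an integer $p\ge1$ such that all multiples of $g$ that are at least $p$ lie in $\langle L\rangle$ [8, 9]. We assume $n\in\langle L\rangle$, since otherwise there is no solution.

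The set $L$ need not be decidable. Each of our algorithms has a finite part of $L$ built in, which depends only on $L$ and $\varepsilon$. Running times are polynomial for fixed $L$ and $\varepsilon$.

### 1.2 Previous Results

Hell et al. [7] proved that finding undirected $L$-cycle covers is NP-hard for almost all $L$. Manthey [8] proved APX-hardness for almost all $L$, both in undirected and in directed graphs. The weighted problem in which only triangles are forbidden has recently been solved in polynomial time [12].

Goemans and Williamson [5] approximated Min-$\{k\}$-UCC within a factor of $4-4/k$. They compute a forest whose components have sizes divisible by $k$, and they turn it into cycles. Their method relies on a symmetry of the cut constraints that general sets $L$ lack.

For general $L$, Manthey [9] obtained the ratio $4(p_L+4)$, where $p_L$ is the Frobenius number of $L/g$. He also proved the following lower bound. An infinite set is *immune* if it has no infinite recursively enumerable subset. There are immune sets with arbitrarily large minimum.

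**Theorem 1.1** (Manthey [9]). *If $L$ is immune and $\min(L)>2/\varepsilon$, then no algorithm approximates Min-$L$-UCC within a factor of $2-\varepsilon$.*

The forest problem behind Min-$L$-UCC is an instance of covering a *disjointness-compliable* set family. Nutov and Vaknin [10] reduced such problems to a local version at a logarithmic loss. Zhao and Xiao [11] gave a local-to-global framework that yields, for example, a ratio of $8+\varepsilon$ for generalized point-to-point connection. We expect that some ratio independent of $L$ can also be derived from their framework. However, the standard conversion of a forest into $L$-cycles alone costs a factor of up to $4$, so this route does not lead to the constant $2$.

Min-$L$-DCC can be approximated within a factor of $O(n)$, and this is optimal for certain undecidable sets $L$ [9]. For finite $L$, we are not aware of any lower bound beyond APX-hardness.

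### 1.3 Our Results

Our main result is that Min-$L$-UCC can be approximated within a factor of $2+\varepsilon$ for every infinite $L$ (Theorem 2.10). By Theorem 1.1, the constant $2$ cannot be lowered. For finite $L$, the same algorithm achieves $4-4/\min(L)+\varepsilon$. Thus, the ratio $4$ holds for all $L$.

The proof has two parts. First, we show that a large tree can be turned into $L$-cycles at little more than twice its weight, provided that $L$ is infinite (Section 2.1). The construction combines cycle lengths of many different magnitudes.

Second, we reduce the whole problem to this conversion with a loss that is arbitrarily small (Sections 2.2 to 2.4). The reduction rests on a dichotomy. A vertex set either contains many vertices that can be connected very cheaply, or an optimal cover of it can be computed exactly. We combine this with the dual growth and pruning that Goemans and Williamson [5] introduced for prize-collecting Steiner trees.

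For directed graphs, we prove that Min-$L$-DCC is NP-hard to approximate within $c\ln\Lambda$ for every finite $L$ with large $\Lambda=\max(L)$ (Theorem 3.3). This is tight up to a constant factor for $L=\{2,\ldots,\Lambda\}$. For arbitrary finite $L$, we obtain the ratio $2\Lambda$ (Section 2.5).

## 2 Approximation Algorithms

Graphs are undirected in Sections 2.1 to 2.4.

### 2.1 Decomposing Trees

We begin with three standard ways of turning a connected graph into cycles (cf. [5, 9]).

**Lemma 2.1.** *Let $H$ be a connected subgraph, and let $X\subseteq V(H)$ with $g\mid |X|$ and $|X|\ge p$. In polynomial time, we can compute covers of $X$ of weight at most*

1. *$4\,w(H)$;*
2. *$(2+4r/\lambda)\,w(H)$, if $|X|=\lambda+r$ for a given $\lambda\in L$ and $r\ge p$;*
3. *$\bigl(4-4/k+4(p+1)/|X|\bigr)\,w(H)$, where $k=\min(L)$.*

*Proof.* Doubling $H$ and taking shortcuts yields a tour through $X$ of weight $t\le2w(H)$. A path whose number of vertices lies in $\langle L\rangle$ can be cut into subpaths whose numbers of vertices lie in $L'$. Closing each subpath gives a cover of at most twice the weight of the path. This proves the first bound.

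For the second bound, note that $g\mid r$. Some subpath of the tour with $r$ vertices weighs at most $rt/\lambda$. We cover it as just described and shortcut the other vertices to a $\lambda$-cycle of weight at most $t$.

For the third bound, write $|X|=sk+r$ with $p\le r<p+k$. Cut the tour into $s$ paths with $k$ vertices and one path with $r$ vertices. For the best rotation, these paths weigh at most $(1-s/|X|)\,t$ in total. The bound follows from $s/|X|\ge 1/k-(p+1)/|X|$. ∎

We call $\beta\ge1$ a **splitting factor** of $L$ if there is an $N\ge2$ with the following property: for every connected subgraph $H$ with $|V(H)|\ge N$ and $g\mid|V(H)|$, a cover of $V(H)$ of weight at most $\beta\,w(H)$ can be computed in polynomial time. By Lemma 2.1(3), every $\beta>4-4/\min(L)$ is a splitting factor. For infinite sets, much more is true.

**Lemma 2.2.** *If $L$ is infinite, then every $\beta>2$ is a splitting factor of $L$.*

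To prove this, we first cut a tree into bounded pieces whose sizes are divisible by $g$. The choice of levels in the next proof is the shifting technique of Baker [1], which Borchers and Du [2] used in a similar way for Steiner trees.

**Lemma 2.3.** *For every $\delta\in(0,1]$, there is an integer $b$ such that the following holds. Given a tree $T$ with $g\mid|V(T)|$, we can compute in polynomial time subtrees $T_1,\ldots,T_s$ of $T$ and a partition of $V(T)$ into non-empty sets $Q_i\subseteq V(T_i)$ such that*

1. *$|V(T_i)|\le b$ and $g\mid|Q_i|$ for all $i$;*
2. *every edge of $T$ lies in some $T_i$;*
3. *$\sum_i w(T_i)\le(1+\delta)\,w(T)$.*

We call the pairs $(T_i,Q_i)$ **atoms**.

*Proof.* Let $d=\lceil g/\delta\rceil\ge g$, and root $T$ arbitrarily. For an offset $o$, call a vertex *marked* if its depth is congruent to $o$ modulo $d$. Call an edge *exposed* if the depth of its upper endpoint is congruent to one of $o,\ldots,o+g-1$. By averaging, we can choose $o$ such that the exposed edges weigh at most $\delta\,w(T)$.

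We process the vertices bottom-up. Each vertex $v$ receives a *remainder* $R_v$. This is a subtree rooted at $v$ whose vertices are exactly those descendants of $v$, including $v$, that are not yet in any set $Q_i$. We process $v$ in three steps.

(a) Suppose that at least $g$ children of $v$ have unused remainders. Among any $g$ integers, some non-empty subfamily has a sum divisible by $g$. Hence, we can select between $1$ and $g$ of these remainders whose total number of vertices is divisible by $g$. Their vertices form the set $Q_i$ of a new atom. The tree $T_i$ consists of these remainders and the edges joining them to $v$. We repeat this as long as possible.

(b) We join the at most $g-1$ unused remainders to $v$ and call the result $R_v$.

(c) If $v$ is marked and $R_v$ has more than $g$ vertices, we choose a subtree $R'$ of $R_v$ that contains $v$, has at most $g$ vertices, and satisfies $|V(R')|\equiv|V(R_v)|\pmod g$. We create the atom $(R_v,V(R_v)\setminus V(R'))$ and replace $R_v$ by $R'$.

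The remainder of the root forms the last atom. Its size is divisible by $g$ because $|V(T)|$ and the sizes of all other sets $Q_i$ are.

Suppose that $v$ lies $j$ levels above the next marked depth, where $0\le j<d$. Then its final remainder has at most $g^{j+1}$ vertices. For $j=0$, this follows from step (c). For $j>0$, it follows inductively from $1+(g-1)g^j\le g^{j+1}$. Thus, $b=g^{d+1}+1$ is a valid bound.

Every edge eventually enters the tree of an atom. It remains in a remainder afterwards only if it belongs to the tree $R'$ in step (c). Since $R'$ reaches at most $g-1<d$ levels below $v$, such an edge is exposed, and it determines $v$ uniquely. Hence, exposed edges lie in at most two trees $T_i$, and all other edges lie in exactly one. ∎

Next, we arrange the atoms in a tree of bounded degree. For every vertex $v$ of $T$, link the atoms whose trees contain $v$ into a path. The resulting graph on the atoms has maximum degree at most $2b$. It is connected by Lemma 2.3(2). Let $\mathcal T$ be one of its spanning trees.

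A **block** is a set $\mathcal B$ of atoms that is connected in $\mathcal T$. Its **size** is $|\mathcal B|=\sum_{i\in\mathcal B}|Q_i|$, and its **weight** is $w(\mathcal B)=\sum_{i\in\mathcal B}w(T_i)$. A cover of $\mathcal B$ means a cover of $\bigcup_{i\in\mathcal B}Q_i$. Adjacent atoms have intersecting trees, so $\bigcup_{i\in\mathcal B}T_i$ is connected and weighs at most $w(\mathcal B)$. Thus, Lemma 2.1 applies to every block of size at least $p$.

Let $K=2b+1$.

**Lemma 2.4.** *For every integer $m\ge b$, every block of size at least $m$ can be partitioned in polynomial time into blocks with sizes in $[m,Km]$.*

*Proof.* Root the block. Repeatedly choose a lowest atom whose current subtree has size at least $m$, and cut off this subtree. Its size is at most $b+2b(m-1)\le2bm$. If a non-empty rest of size less than $m$ remains, add it to the last part, which is adjacent to it. ∎

We can now prove Lemma 2.2. The idea is that one long cycle covers a constant fraction of the weight of a block at the optimal rate. The rest is passed on to much shorter cycles.

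*Proof of Lemma 2.2.* Let $\delta\in(0,1]$. Apply the construction above to a spanning tree $T$ of $H$, and let $\gamma=1/(2K^2)$.

We claim that for every $j\ge0$, there is a constant $N_j\ge b$ such that every block $\mathcal B$ of size at least $N_j$ has a polynomial-time computable cover of weight at most
$$\bigl(2+\delta+2(1-\gamma)^j\bigr)\,w(\mathcal B).$$
For $j=0$, this follows from Lemma 2.1(1) with $N_0=\max\{b,p\}$.

Assume that the claim holds for $j$. Since $L$ is infinite, there is a $\lambda\in L$ with
$$\lambda\ge4(p+KN_j)/\delta .$$
Let $N_{j+1}=m=\lambda+p$ and $m'=\lfloor m/K\rfloor$. Then $m'\ge N_j$ and $m'\ge m/(2K)$. By Lemma 2.4, it suffices to treat blocks $\mathcal B$ with $m\le|\mathcal B|\le Km$.

Partition $\mathcal B$ into blocks with sizes in $[m',Km']$. Each of them has size at most $m$, and there are at most $Km/m'\le2K^2$ of them. Let $\mathcal Z$ be the heaviest one, so that $w(\mathcal Z)\ge\gamma\,w(\mathcal B)$.

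Now partition each of these blocks further into blocks with sizes in $[N_j,KN_j]$, which we call *cells*. As long as $|\mathcal Z|<m$, add to $\mathcal Z$ an adjacent cell. This is possible because $\mathcal B$ is connected and $|\mathcal B|\ge m$. In the end, $\mathcal Z$ is a block of size $\lambda+r$ with
$$p\le r<p+KN_j\le\delta\lambda/4 .$$

By Lemma 2.1(2), $\mathcal Z$ has a cover of weight at most $(2+\delta)\,w(\mathcal Z)$. We cover each cell outside $\mathcal Z$ by the induction hypothesis. The total weight is at most
$$(2+\delta)\,w(\mathcal B)+2(1-\gamma)^j\bigl(w(\mathcal B)-w(\mathcal Z)\bigr)\le\bigl(2+\delta+2(1-\gamma)^{j+1}\bigr)\,w(\mathcal B).$$
This proves the claim.

Choose $j$ with $2(1-\gamma)^j\le\delta$, let $N=N_j$, and apply the claim to the block of all atoms. We obtain a cover of weight at most $(2+2\delta)(1+\delta)\,w(T)$. The lemma follows because $\delta$ can be chosen arbitrarily small. ∎

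### 2.2 Sets without Cheap Clusters

From now on, we fix a splitting factor $\beta$, its threshold $N$, and an integer $q\ge1$. For $S\subseteq V$, let $\mu(S)$ be the minimum weight of a tree on exactly $N$ vertices of $S$. We set $\mu(S)=\infty$ if $|S|<N$. Since $N$ is a constant, $\mu(S)$ and a tree attaining it can be found by enumeration. The **budget** of $S$ is
$$\operatorname{bud}(S)=\min\bigl\{\operatorname{opt}(S)/2,\ q\,\mu(S)\bigr\}.$$
Although $\operatorname{opt}(S)$ is hard to compute, the budget is not.

**Lemma 2.5.** *The value $\operatorname{bud}(S)$ can be computed in polynomial time. If $\operatorname{opt}(S)/2<q\,\mu(S)$, then an optimal cover of $S$ can be computed as well.*

*Proof.* If $|S|<N$, we use exhaustive search. If $\mu(S)=0$, there is nothing to do. So let $0<\mu(S)<\infty$.

Call an edge inside $S$ *short* if it weighs at most $\mu(S)/N$, and *long* otherwise. Call the connected components of the short edges *islands*. Every island has fewer than $N$ vertices, since otherwise it would contain a tree on $N$ vertices of weight less than $\mu(S)$.

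A cover of weight less than $2q\,\mu(S)$ contains fewer than $2qN$ long edges. These edges touch at most $4qN$ islands. Let $Z$ be the union of the islands touched. Every cycle of the cover lies within $Z$ or within a single other island.

We therefore try every union $Z$ of at most $4qN$ islands. For each choice, we cover $Z$ and every other island optimally by exhaustive search. All these sets have at most $4qN^2$ vertices, so this takes polynomial time and uses only a finite part of $L$. The best cover found, if any, weighs at least $\operatorname{opt}(S)$. It weighs exactly $\operatorname{opt}(S)$ if $\operatorname{opt}(S)<2q\,\mu(S)$. This determines $\operatorname{bud}(S)$. ∎

### 2.3 Growing a Forest

Algorithm 1 maintains a forest $F$ on $V$. We identify its components with their vertex sets. The sets that are or have been components form a laminar family $\mathcal L$. Every $U\in\mathcal L$ has a value $y_U\ge0$, and we write
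$$Y(S)=\sum_{U\in\mathcal L,\ U\subseteq S}y_U .$$
An edge **leaves** $U$ if exactly one of its endpoints is in $U$. The algorithm maintains
$$\sum_{U:\ e\text{ leaves }U}y_U\le w(e)\qquad\text{for every edge }e.\tag{1}$$
An edge is **tight** if equality holds.

A component may receive an **anchor**, which is a tree on $N$ of its vertices. It is then the **owner** of this anchor. Anchors are stored separately and are not added to $F$. A set $S\in\mathcal L$ is **anchored** if it or one of its subsets in $\mathcal L$ is an owner. A component $S$ is **active** if

- $S$ is anchored and $g\nmid|S|$, or
- $S$ is not anchored and $Y(S)<\operatorname{bud}(S)$.

**Algorithm 1.** Start with $F=\emptyset$ and $y_{\{v\}}=0$ for all $v\in V$. Repeat the following steps.

1. Every component $S$ that is not anchored and satisfies $Y(S)\ge q\,\mu(S)$ receives an anchor of weight $\mu(S)$.
2. If no component is active, stop.
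3. If a tight edge leaves an active component, add one such edge to $F$, set $y_S=0$ for the new component $S$, and return to step 1.
4. Raise $y_S$ at the same rate for all active components $S$. Stop raising as soon as an edge leaving an active component becomes tight, or an active component $S$ that is not anchored reaches $Y(S)=\operatorname{bud}(S)$.

Step 4 always ends. If there are several components, then some edge leaves each of them. If $V$ is the only component and is active, then it is not anchored, because $g\mid n$, and its budget is finite.

The family $\mathcal L$ has fewer than $2n$ members, and each reaches its budget at most once. Hence, there are $O(n)$ iterations. Each iteration at most doubles the common denominator of the values $y_U$ and the budgets. By Lemma 2.5, the algorithm runs in polynomial time.

We call a set **settled** if it is an inactive component at some execution of step 2. Such a set stays inactive until it is merged. Below, $y$ and $Y$ refer to the final values. We record three facts.

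**(F1)** If $S$ is settled and not anchored, then $\operatorname{bud}(S)\le Y(S)<q\,\mu(S)$. Thus, $\operatorname{opt}(S)\le2Y(S)$, and Lemma 2.5 provides an optimal cover of $S$.

**(F2)** The size of every settled set is divisible by $g$. This holds by definition for anchored sets, and by (F1) for the others.

**(F3)** The owners are pairwise disjoint, since a component that contains an owner never receives a new anchor. The anchor of an owner $U$ weighs at most $Y(U)/q$. Hence, all anchors together weigh at most $Y(V)/q$.

The values $y_U$ need not be feasible for the dual of the usual cut relaxation, because an optimal cover need not leave every set $U$ with $y_U>0$. They still give a lower bound.

**Lemma 2.6.** $\operatorname{opt}(V)\ge2Y(V)$.

*Proof.* First, every $U$ with $y_U>0$ satisfies $\operatorname{opt}(U)\ge2Y(U)$. If $g\nmid|U|$, then $\operatorname{opt}(U)=\infty$. Otherwise, $y_U$ is raised only while $U$ is not anchored, and only until $Y(U)=\operatorname{bud}(U)\le\operatorname{opt}(U)/2$.

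Let $C$ be an optimal cover of $V$. Let $U_1,\ldots,U_s$ be the maximal sets $U\in\mathcal L$ such that $y_U>0$ and no edge of $C$ leaves $U$. They are pairwise disjoint. The edges of $C$ inside $U_i$ form a cover of $U_i$, so they weigh at least $2Y(U_i)$.

Consider any $U$ with $y_U>0$ that is not contained in any $U_i$. Some edge of $C$ leaves $U$, and hence at least two do, counted with multiplicity. By laminarity, none of these edges lies inside a set $U_i$. By (1), the edges of $C$ outside the sets $U_i$ therefore weigh at least $2\bigl(Y(V)-\sum_iY(U_i)\bigr)$. Adding the two bounds proves the lemma. ∎

The next lemma is the pruning argument of Goemans and Williamson [5]. We need it for an arbitrary root.

**Lemma 2.7.** *Let $S\in\mathcal L$ and $v\in S$. In polynomial time, we can partition $S$ into the vertex set of a tree $T$ containing $v$ and settled sets $D_1,\ldots,D_s$ such that*
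$$w(T)\le2\Bigl(Y(S)-\sum_iY(D_i)\Bigr).$$

*Proof.* Start with the tree $T=F[S]$. As long as there is a settled set $D\subsetneq S$ with $v\notin D$ that exactly one edge of $T$ leaves, delete the vertices of $D$ from $T$. Throughout, $T$ is a tree containing $v$. Let $D_1,\ldots,D_s$ be the maximal sets used. By laminarity, they partition $S\setminus V(T)$.

Consider an execution of step 4 before $S$ was formed. Suppose that $a$ active and $a'$ inactive components meet $T$. Each of them meets $T$ in a subtree, so contracting them turns $T$ into a tree with $a+a'$ nodes. Every inactive node that does not contain $v$ has degree at least two, since no further deletion is possible. Hence, the degrees of the active nodes sum to at most
$$2(a+a'-1)-2(a'-1)=2a .$$

All edges of $T$ are tight. Summing over the executions of step 4 gives
$$w(T)=\sum_{U\subsetneq S}y_U\cdot\bigl|\{e\in T: e\text{ leaves }U\}\bigr|\le2\sum_{U\subsetneq S,\ U\cap V(T)\ne\emptyset}y_U .$$
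No set in the last sum is contained in a set $D_i$, which proves the bound. ∎

### 2.4 Undirected Cycle Covers

Pruning may leave a tree that is too small to have any cover. The anchors repair this, and each of them is paid for only once. For $S\in\mathcal L$, let $\alpha(S)$ be the total weight of the anchors whose owners are subsets of $S$.

**Lemma 2.8.** *For every settled set $S$, we can compute in polynomial time a cover of weight at most $2\beta\,Y(S)+\beta\,\alpha(S)$.*

*Proof.* We use induction on $|S|$. If $S$ is not anchored, the claim follows from (F1). Otherwise, let $A$ be an anchor whose owner is a subset of $S$.

We maintain a family $\mathcal D$ of disjoint settled sets, starting with $\mathcal D=\{S\}$. As long as some $D\in\mathcal D$ contains a vertex $v$ of $A$, we apply Lemma 2.7 to $D$ and $v$. We keep the tree obtained and replace $D$ by the settled sets obtained. Every application puts a new vertex of $A$ into a tree, so there are at most $N$ applications.

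Let $H$ be the union of $A$ and the trees kept. Every tree meets $A$, so $H$ is connected. No set in $\mathcal D$ meets $A$, so $V(H)$ and the sets in $\mathcal D$ partition $S$. We have $|V(H)|\ge N$, and (F2) gives $g\mid|V(H)|$. The bounds of Lemma 2.7 telescope to
$$w(H)\le w(A)+2\Bigl(Y(S)-\sum_{D\in\mathcal D}Y(D)\Bigr).$$

We cover $V(H)$ with weight at most $\beta\,w(H)$, and we cover each $D\in\mathcal D$ by induction. The total weight is at most
$$2\beta\,Y(S)+\beta\Bigl(w(A)+\sum_{D\in\mathcal D}\alpha(D)\Bigr).$$
The sets in $\mathcal D$ are pairwise disjoint. None of them contains the owner of $A$, since none of them meets $A$. Hence, the term in parentheses is at most $\alpha(S)$.

The recursive calls concern disjoint proper subsets of $S$, so there are at most $n$ calls in total. ∎

**Theorem 2.9.** *If $\beta$ is a splitting factor of $L$, then Min-$L$-UCC can be approximated within a factor of $\beta+\varepsilon$ for every $\varepsilon>0$.*

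*Proof.* Run Algorithm 1 with $q\ge\beta/(2\varepsilon)$. All final components are settled, and we cover them using Lemma 2.8. By (F3) and Lemma 2.6, the total weight is at most
$$2\beta\,Y(V)+\frac{\beta}{q}\,Y(V)\le\Bigl(\beta+\frac{\beta}{2q}\Bigr)\operatorname{opt}(V)\le(\beta+\varepsilon)\operatorname{opt}(V).\qquad∎$$

Together with Lemmas 2.2 and 2.1(3), this gives our main result.

**Theorem 2.10.** *Let $\varepsilon>0$. For every infinite $L$, Min-$L$-UCC has a deterministic polynomial-time factor $2+\varepsilon$ approximation algorithm. For every non-empty $L$, it has such an algorithm with ratio $4-4/\min(L)+\varepsilon$, and hence one with ratio $4$.*

The proof of Lemma 2.2 uses only finitely many elements of $L$. Thus, the ratio $2+\varepsilon$ also holds for all sufficiently long finite initial segments of any infinite set.

### 2.5 Directed Cycle Covers

Before turning to hardness, we note two upper bounds for finite sets. The first uses the symmetrization from [9].

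**Theorem 2.11.** *Let $L$ be finite with $\Lambda=\max(L)$. Then Min-$L$-DCC can be approximated within a factor of $2\Lambda$. If $L=\{2,\ldots,\Lambda\}$ and $\Lambda\ge3$, then it can be approximated within a factor of $2(1+\ln\Lambda)$.*

*Proof.* Let $\rho(u,v)=w(u,v)+w(v,u)$. These weights are symmetric and satisfy the triangle inequality. If $u$ and $v$ lie on a directed cycle $c$, then $\rho(u,v)\le w(c)$. Hence, the undirected optimum for $\rho$ is at most $\Lambda$ times the directed optimum for $w$. We apply Theorem 2.10 with ratio $4$ and give each cycle its lighter orientation, which weighs at most half of its $\rho$-weight. This proves the first claim.

Now let $L=\{2,\ldots,\Lambda\}$. The greedy set cover algorithm [4] finds possibly overlapping cycles of length at most $\Lambda$ that contain all vertices and weigh at most $1+\ln\Lambda$ times the optimum. Discard redundant cycles, so that each cycle has a private vertex. Assign every vertex to one of its cycles and take shortcuts.

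Suppose that a cycle $c$ keeps only one vertex $v$. Choose another original vertex $u$ of $c$ as the *partner* of $v$. Since $u$ is not private, the cycle to which $u$ is assigned keeps at least two vertices. Also, $\rho(u,v)\le w(c)$.

We pair up vertices with the same partner into $2$-cycles. If one is left over, we insert it directly after its partner. The total weight is still at most that of the greedy solution, and all lengths are at most $2\Lambda$. Finally, we split every cycle longer than $\Lambda$ into two cycles of nearly equal length. This at most doubles the weight. ∎

## 3 The Hardness of Approximating Directed $L$-Cycle Covers

We reduce from the set cover problem. Each set will become a directed cycle. To prevent a cheap tour from combining parts of several such cycles, we need set systems without short cycles.

### 3.1 Set Systems of Large Girth

The **girth** of a set system is the girth of its bipartite incidence graph. A set system is **$B$-bounded** if every set has at most $B$ elements and every element lies in at most $B$ sets.

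Chlebík and Chlebíková [3] proved that, for all sufficiently large $B$, minimum dominating set in graphs of maximum degree $B$ is NP-hard to approximate within $\ln B-O(\ln\ln B)$. Taking closed neighborhoods as sets shows that, for large $B$, set cover in $B$-bounded systems is NP-hard to approximate within $\frac12\ln B$.

We raise the girth by random sparsification and deletion. This is a standard method, used for related covering problems by Guruswami and Lee [6]. Here, randomness is needed only to show that a gadget of constant size exists. Let $[M]=\{1,\ldots,M\}$.

**Lemma 3.1.** *Let $B\ge2$ and $\ell$ be integers, and let $\kappa=B^2$. There are an integer $M$ and families $W_1,\ldots,W_\kappa$ of tuples from $[M]^\kappa$ with the following properties.*

1. *For all $a,j\in[\kappa]$ and $i\in[M]$, at most $1024B^{10}+1$ tuples $x\in W_a$ have $x_j=i$.*
2. *Every box $I_1\times\cdots\times I_\kappa\subseteq[M]^\kappa$ with $\prod_j(|I_j|/M)\ge1/B$ contains a tuple from each family.*
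3. *Let $\Gamma$ be the bipartite graph that has one vertex for each member $x$ of each family and joins it to the pairs $(j,x_j)$, $j\in[\kappa]$. Then $\Gamma$ has girth greater than $\ell$.*

*Proof.* Let $R=16B^3$. Draw $RM$ tuples for each family, independently and uniformly at random.

For a box as in (2), the expected number of tuples of $W_a$ in it is at least $16\kappa M$. By Chernoff's bound, it contains at most $8\kappa M$ of them with probability at most $e^{-2\kappa M}$. There are at most $2^{\kappa M}$ boxes. Hence, with probability tending to one as $M\to\infty$, every such box contains more than $M$ tuples of every family.

Delete every tuple that agrees, in one and the same coordinate, with more than $4\kappa^2R^2=1024B^{10}$ other tuples of its family. For a fixed tuple and coordinate, this happens with probability at most $1/(4\kappa^2R)$ by Markov's inequality. So we delete at most $M/4$ tuples in expectation, and at most $M/2$ with probability at least $1/2$.

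A cycle of length $2t$ in $\Gamma$ is specified by $t$ distinct tuples and $t$ coordinates in which cyclically consecutive tuples agree. Consecutive coordinates are different, so the $t$ equations involve disjoint pairs of random entries. Thus, the expected number of such cycles is at most
$$(\kappa RM)^t\,\kappa^t\,M^{-t}=(\kappa^2R)^t ,$$
which does not depend on $M$. With probability tending to one, there are at most $M/2$ cycles of length at most $\ell$. Delete one tuple from each of them.

For large $M$, all three events hold with positive probability. Then at most $M$ tuples are deleted, and (1) to (3) hold. ∎

**Lemma 3.2.** *For all sufficiently large $B$ and every $\ell$, set cover is NP-hard to approximate within $\frac12\ln B-1$, even if all sets have at most $B^{12}$ elements and the girth exceeds $\ell$.*

*Proof.* Fix families as in Lemma 3.1. Consider a $B$-bounded system with ground set $E$ and minimum cover size $\tau$. Note that $\tau\ge|E|/B$.

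Greedily assign colors $\chi(X)\in[\kappa]$ to the sets such that intersecting sets get different colors. Likewise, assign colors $\chi(e)\in[\kappa]$ to the elements such that elements of a common set get different colors.

The new system has the elements $(e,x)$ for $e\in E$ and $x\in W_{\chi(e)}$. It has a set $(X,i)$ for every old set $X$ and every $i\in[M]$. This set contains $(e,x)$ if $e\in X$ and $x_{\chi(X)}=i$. By Lemma 3.1(1), its size is at most $B(1024B^{10}+1)\le B^{12}$.

The map $(e,x)\mapsto x$, $(X,i)\mapsto(\chi(X),i)$ is a homomorphism from the new incidence graph to $\Gamma$. By the choice of the colors, it is injective on every neighborhood. It therefore maps every cycle to a closed walk without backtracking, and such a walk contains a cycle. So the new girth exceeds $\ell$.

Taking all copies of the sets in an optimal cover shows that the new system has a cover of size $M\tau$.

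Conversely, consider a cover of the new system with $s$ sets. Let $J_X$ be the set of indices $i$ for which it contains $(X,i)$, and let $\pi_X=|J_X|/M$. Fix $e\in E$. Take the box that has side $[M]\setminus J_X$ in coordinate $\chi(X)$ for every $X\ni e$, and side $[M]$ in all other coordinates. All elements $(e,x)$ are covered, so this box contains no tuple of $W_{\chi(e)}$. By Lemma 3.1(2),
$$\prod_{X\ni e}(1-\pi_X)<1/B .$$

Choose every old set $X$ independently with probability $\pi_X$, and then add one set for each uncovered element. The expected size of this cover is at most $s/M+|E|/B\le s/M+\tau$. The method of conditional expectations finds a cover of at most this size deterministically. Thus, a factor $r$ approximation for the new systems yields a factor $r+1$ approximation for $B$-bounded systems. ∎

### 3.2 The Reduction for Directed Graphs

**Theorem 3.3.** *There are constants $c>0$ and $\Lambda_0$ such that, for every finite $L$ with $\Lambda=\max(L)\ge\Lambda_0$, Min-$L$-DCC is NP-hard to approximate within a factor of $c\ln\Lambda$.*

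*Proof.* We use Lemma 3.2 with $B=\lfloor\Lambda^{1/12}\rfloor$ and $\ell=2\Lambda(\Lambda+1)$. Consider a set system with sets of size at most $\Lambda$, girth greater than $\ell$, and minimum cover size $\tau$. Discard empty sets. The system has at most $\Lambda\tau$ elements and at most $\tau$ connected components.

We first pad the system. To each component, we add one new set that consists of one old element of the component and between $1$ and $\Lambda$ new elements. We choose this number such that the number of elements of the component becomes divisible by $\Lambda$. Then we discard all sets with only one element. The girth still exceeds $\ell$. The padded system has at most $2\Lambda\tau$ elements and a cover with at most $2\tau$ sets.

Let $V$ be its ground set. We build a directed graph $H$ on $V$. For every set $X$, it contains a directed cycle through the elements of $X$ whose edges weigh $1/|X|$ each. We call these cycles *set cycles*. Each of them has weight one. Our instance has the weights
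$$w(u,v)=\min\{\operatorname{dist}_H(u,v),\ \Lambda\}.$$
They satisfy the triangle inequality, and scaling by $(\Lambda+1)!$ makes them integral.

*There is an $L$-cycle cover of weight at most $10\tau$.* Start with a set cover of size at most $2\tau$. If the chosen sets within a component do not form a connected system, then some set meets two of their connected pieces, and we add it. In the end, at most $4\tau$ sets are chosen, and they are connected within each component.

In each component, take a spanning tree of the intersection graph of the chosen sets and walk around it in depth-first order. All these walks together have at most $8\tau$ steps. List every element when a set containing it is visited for the first time. Cut each list into groups of $\Lambda$ consecutive elements. There are at most $2\tau$ groups.

Each group is listed during a section of a walk, and different sections share no step. If a section has $s$ steps, then its group lies in a connected union of at most $s+1$ set cycles. This union is Eulerian, so shortcuts give a $\Lambda$-cycle through the group of weight at most $s+1$. The total weight is at most $8\tau+2\tau$.

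*Every $L$-cycle cover of weight $W$ yields a set cover of size at most $W$.* Consider one of its cycles $z$. If $w(z)\ge\Lambda$, we take one set for each of its at most $\Lambda$ vertices.

Otherwise, we replace every edge of $z$ by a shortest path in $H$. This gives a closed walk of weight $w(z)$ with fewer than $\Lambda(\Lambda+1)$ edges, which decomposes into simple directed cycles. Suppose that one of them uses edges of more than one set cycle. Its maximal runs along set cycles then give a closed walk without backtracking in the incidence graph, of length at most $\ell$. This contradicts the girth. Hence, each of the simple cycles is a complete set cycle. There are $w(z)$ of them, and the corresponding sets contain all vertices of $z$.

Finally, we replace every padding set taken by an old set that contains its old element. This gives a cover of the original system with at most $W$ sets.

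Thus, a factor $r$ approximation for Min-$L$-DCC yields a factor $10r$ approximation for the problem of Lemma 3.2. Since $\ln B=\Theta(\ln\Lambda)$, the theorem follows. ∎

## 4 Conclusions

Table 1 summarizes the bounds. For undirected graphs and infinite sets $L$, the worst-case approximation threshold is exactly $2$. In directed graphs, every finite set with a large maximum forces a large ratio.

| Problem | Upper bound | Lower bound |
|---|---|---|
| Min-$L$-UCC, $L$ infinite | $2+\varepsilon$ | $2-\varepsilon$ for suitable $L$ [9] |
| Min-$L$-UCC, $L$ finite, $2\notin L$ | $4-4/\min(L)+\varepsilon$ | APX-hard [8] |
| Min-$L$-DCC, $L=\{2,\ldots,\Lambda\}$ | $O(\log\Lambda)$ | $\Omega(\log\Lambda)$ |
| Min-$L$-DCC, $\max(L)=\Lambda$ | $2\Lambda$ | $\Omega(\log\Lambda)$ |

*Table 1: The approximability of minimum-weight $L$-cycle covers. The last three lower bounds assume P ≠ NP.*

Three questions remain open. First, we have not determined the threshold for finite sets in undirected graphs. For $L=\{k\}$, our ratio does not improve on that of Goemans and Williamson. Second, we do not know whether Min-$L$-DCC has a factor $O(\log\max(L))$ approximation for every finite $L$. Third, the degree of our polynomial running time depends on $L$ and $\varepsilon$, and it can be very large. It would be interesting to reach the ratio $2+\varepsilon$ in time $f(L,\varepsilon)\cdot n^{O(1)}$.
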